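\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\sO}{\mathcal O}
\newcommand{\gp}{\mathfrak p}
\newcommand{\tn}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sch}{\Lambda^{\mathrm{Sch}}}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lead}{top}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{subsection}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{question}{Question}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

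\title{Witt vectors, nonlinearity, and the infinite prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frobenius congruences give rise to nonlinear composition algebras over the integers. Borger asked
whether nonlinearity over the nonnegative reals has a similarly identifiable source. We prove that it
does: a positive model of a ring scheme is nonlinear if and only if it satisfies a Frobenius
inequality, such as $|\psi_0|\le\psi_1\cdots\psi_k$ with $k\ge2$. In a free model these inequalities
account for the lower-order terms of every basis element. In general they are the only obstruction to
Teichm\"uller lifts, and every Frobenius congruence is a consequence of them at the level of weights.
We deduce an arithmetic characterization of monomial positivity, and we show that the monomial model
of the symmetric functions is not the largest flat one. We also show that Witt vectors over a number
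field other than $\bQ$ have no positive model.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A composition algebra is a system of operators on commutative rings. It is called \emph{linear} if it
is generated by additive operators, such as endomorphisms and derivations. The basic nonlinear example
comes from an endomorphism $\psi_p$ satisfying the Frobenius congruence
\[
 \psi_p(x)\equiv x^p \bmod p.
\]
The operator $d_p(x)=(x^p-\psi_p(x))/p$ is not additive, and it is not an integral polynomial in
additive operators. Its iterates generate the ring representing the $p$-typical Witt vectors. Once $p$
is inverted, the nonlinearity disappears. Indeed Carlson~\cite{Carlson}, answering a question of
Bergman--Hausknecht and Borger--Wieland~\cite{BW}, proved that every composition algebra over a field
of characteristic zero is linear. In the other direction, Buium's classification of ring structures on
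the plane~\cite{Buium} is evidence that over $\bZ_p$ the Frobenius congruence is the only source of
nonlinearity.

In~\cite{Bo}, Borger extended the Witt vectors to semirings. He used two models over $\bN$ of the ring
$\Lambda_\bZ$ of symmetric functions, the monomial-positive model $\Lambda_\bN$ and the Schur-positive
model $\Sch$, and he proposed that positivity be viewed as integrality at the infinite prime. Both
models remain nonlinear over $\bR_+$, even though every finite prime has then been inverted. He asked
whether nonlinearity over $\bR_+$ always has an identifiable cause, and he singled this out as a
question of great potential importance~\cite[5.9]{Bo}. He also asked whether Frobenius lifts have a
counterpart at the infinite prime~\cite[8.11]{Bo}. The theory has since been developed further, for
instance in~\cite{BG,BJ}, but to our knowledge these questions have remained open.

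We will see that the two questions have a common answer. The counterpart of the Frobenius congruence
is a \emph{Frobenius inequality}
\[
 |\psi_0|\le\psi_1\cdots\psi_k ,
\]
where the $\psi_j$ are operators that are both additive and multiplicative. We call such operators
\emph{characters}, and we call $k$ the \emph{order} of the inequality. For example, the power sums
satisfy $\psi_{a+b}\le\psi_a\psi_b$ in $\Lambda_\bN$ and $|\psi_n|\le\psi_1^n$ in $\Sch$. The analogue
of $d_p$ is the difference of the two sides.

By a \emph{model} we mean an affine semiring scheme over $\bR_+$ whose real form is linear and whose
coordinate semiring is cancellative and has no nonzero additively invertible elements.
See~(\ref{sub:models}). This includes every flat model over $\bR_+$ of a composition $\bR$-algebra.
Our first theorem concerns models that have a basis, as $\Lambda_\bN$, $\Sch$ and the $p$-typical model
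of~\cite{Bo} do. A \emph{Frobenius substitution} exchanges the two sides of a Frobenius inequality
inside a product of characters.

\begin{thmA}
Let $P$ be a free model, and let $b$ be a basis element. Then the leading form of $b$ is a polynomial
with nonnegative coefficients in the additive elements of $P$, and any two products of characters
occurring in $b$ are connected by a chain of Frobenius substitutions. In particular, $P$ is nonlinear
if and only if it satisfies a Frobenius inequality of order at least $2$.
\end{thmA}

For arbitrary models we allow real exponents, as in $|\psi_0|\le|\psi_1|^{s_1}\cdots|\psi_r|^{s_r}$.
Given a real-valued function $w$ on the characters, we can then ask whether the formula
$\psi\mapsto c^{w(\psi)}$ defines an $\bR_+$-valued point for every $c>0$. For the big Witt vectors and
$w(\psi_n)=n$, this point is the Teichm\"uller lift of $c$.

\begin{thmB}
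Let $P$ be any model. Then $P$ has Teichm\"uller lifts of weight $w$ if and only if it is graded by
$w$, and this holds if and only if all its real Frobenius inequalities are homogeneous for $w$. In
particular, $P$ is nonlinear if and only if it satisfies a real Frobenius inequality of order greater
than $1$.
\end{thmB}

Over $\bN$, the two kinds of Frobenius interact. A congruence between products of characters forces
them to have the same weight for every such $w$, and in a free model it forces a chain of Frobenius
substitutions between them~(\ref{pro:local-global}). So a Frobenius lift at a finite prime cannot
exist over $\bN$ without a Frobenius inequality at the infinite prime. This leads to an arithmetic
description of $\Lambda_\bN$, of the kind requested in section~9 of~\cite{Bo}. It is the largest model
in which the infinite prime imposes no relations on weights beyond those imposed by the finite primes.

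\begin{thmC}
A model of $\Lambda_\bZ$ over $\bN$ is contained in $\Lambda_\bN$ if and only if its real Frobenius
inequalities are homogeneous for $w(\psi_n)=n$. There exist free models of $\Lambda_\bZ$, as a
composition algebra, that are not contained in $\Lambda_\bN$.
\end{thmC}

The second statement gives a negative answer to the maximality part of question~6 of~\cite{Bo}. The
minimality of $\Sch$, which is asked in the same question, is not settled here.

An inequality of order greater than $1$ fails on the scalars between $0$ and $1$. The semiring $\bN$
has no such elements, but its analogue in any other number field does. This is the reason for our last
theorem, which settles question~8 of~\cite{Bo} for every field other than $\bQ$.

\begin{thmD}
Let $K\ne\bQ$ be a number field. Let $E$ be a nonempty set of maximal ideals of $\sO_K$, and let $T$ be
a nonempty set of real embeddings of $K$. Then the composition algebra $\Lambda_{\sO_K,E}$ has no
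model, flat or not, over the semiring of elements of $\sO_K$ that are nonnegative at $T$.
\end{thmD}

All the proofs use the multiplicative coproduct, and specifically the fact that it expresses $f(xy)$ as
a \emph{finite} sum of products of positive functions of $x$ and of $y$. For theorem~A we combine this
with the Perron--Frobenius theory of cells, as developed for positively based algebras by
Kildetoft--Mazorchuk~\cite{KM}, and with Edrei's theorem on totally positive series. For theorem~B we
first describe the logarithmic asymptotics of a model. The idea that such asymptotics of a semiring are
controlled by binomial inequalities is familiar from the work of Blekherman--Raymond~\cite{BR} and
Fritz~\cite{Fritz}. The additional step here is to pass from approximate asymptotic information to an
exact grading. Real Frobenius exponents also appear in the work of Connes--Consani on idempotent
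semirings~\cite{CC}, which we do not use.

\section*{Conventions}

Semirings are commutative, $\bN$ contains $0$, and $\bR_+=[0,\infty)$. We follow the notation
of~\cite{Bo} for symmetric functions. Thus $m_\lambda$ is a monomial symmetric function, $\psi_n$ is a
power sum, $\circ$ is plethysm, and $e=\psi_1$ is its identity. The coproducts that represent addition
and multiplication are $\Delta^+$ and $\Delta^\times$, and their counits are $\eps^+$ and
$\eps^\times$. A subscript $(k)$ denotes the iterated coproduct with $k$ tensor factors. The words
\emph{subcoalgebra} and \emph{group-like} always refer to $\Delta^\times$.

\section{Positive models of ring schemes}

\subsection{Linear ring schemes}\label{sub:linear}
Let $L$ be a cocommutative coalgebra over $\bR$, and put $A=\Sym(L)$. Let $\Delta^+$ be the coproduct
on $A$ for which $L$ is primitive, and let $\Delta^\times$ be the multiplicative extension of the
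coproduct of $L$. Then $A$ represents the ring-valued functor $\Hom_\bR(L,-)$, and $L$ is its space of
additive elements. By~\cite{Carlson}, every composition $\bR$-algebra is of this form. For instance,
$\Lambda_\bR$ corresponds to $L=\bigoplus_n\bR\psi_n$.

The word \emph{degree} refers to the grading $A=\bigoplus_k\Sym^kL$. So every $\psi_n$ has degree $1$.
For $f\ne0$, let $\lead(f)$ be its component of highest degree.

A \emph{character} is a group-like element of $L_\bC$, and a \emph{monomial} is a product of
characters, possibly empty. The coalgebra $L_\bC$ is the direct sum of its irreducible components, one
for each character. Taking products, we obtain a decomposition
\[
 A_\bC=\bigoplus_\chi A_\chi
\]
indexed by the monomials, where $A_\chi$ is an irreducible subcoalgebra containing $\chi$. We say that
$\chi$ \emph{occurs} in $f$ if the component of $f$ in $A_\chi$ is nonzero. Every subcoalgebra $J$ is
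the direct sum of the $J\cap A_\chi$, and $J\cap A_\chi\ne0$ if and only if $\chi\in J$. Hence
\begin{equation}\label{eq:sum}
 \text{if $\chi$ occurs in an element of a sum of subcoalgebras $J_i$, then $\chi\in J_i$ for some $i$.}
\end{equation}
The same holds in tensor powers of $A_\bC$. For these standard facts on coalgebras,
see~\cite[ch.~8]{Sweedler}.

\subsection{Models}\label{sub:models}
A \emph{model} of $A$ is a sub-$\bR_+$-algebra $P\subseteq A$ such that $P-P=A$, $P\cap(-P)=0$, and
\[
 \Delta^+(P),\ \Delta^\times(P)\subseteq P\tn P,\qquad \eps^+(P),\ \eps^\times(P)\subseteq\bR_+ .
\]
Here $P\tn P$ is the set of finite sums of tensors $g\tn h$ with $g,h\in P$. Flat models in the sense
of~\cite[3.6]{Bo} have these properties, since flat $\bR_+$-modules are cancellative and zerosumfree.
No composition structure is needed.

A model is \emph{free} if it is the $\bR_+$-span of a basis of $A$. It is \emph{linear} if it is
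generated as an $\bR_+$-algebra by $P_1=P\cap L$. We write $W_P(\bR_+)$ for the semiring of algebra maps
$A\to\bR$ that are nonnegative on $P$.

Given finitely many nonzero elements of $P$, there is a linear functional that is positive on all of
them, because their convex hull does not contain $0$. In particular, a nonempty sum of tensor products
of nonzero elements of $P$ is nonzero.

\subsection{Positive functionals}
Let $D$ be the cone of all linear maps $d\colon A\to\bR$ that are nonnegative on $P$. We extend them
$\bC$-linearly to $A_\bC$. The cone $D$ is closed under the two operations
\[
 dd'=(d\tn d')\Delta^\times,\qquad d\oplus d'=(d\tn d')\Delta^+ ,
\]
whose identity elements are $\eps^\times$ and $\eps^+$. For a monomial $\chi$, we have
$(dd')(\chi)=d(\chi)d'(\chi)$ and $\eps^\times(\chi)=1$.

The commutative monoid $D$ acts on $A$ by $d\cdot f=(\mathrm{id}\tn d)\Delta^\times f$. This action
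preserves $P$ and every subcoalgebra, and $d'(d\cdot f)=(d'd)(f)$. The only eigenvalue of $d$ on
$A_\chi$ is $d(\chi)$.

For $c\in\bR$, let $\scal c\colon A\to\bR$ be the algebra map that equals $c\,\eps^\times$ on $L$. It
sends a monomial of degree $k$ to $c^k$. For $n\in\bN$, it is the $n$-fold $\oplus$-sum of
$\eps^\times$, and so $\scal n\in D$.

\subsection{Frobenius inequalities}
For monomials $\chi'$ and $\chi$, write $\chi'\preceq\chi$ if $\chi\in P$ and $|d(\chi')|\le d(\chi)$
for all $d\in D$. When $P$ is free, this says that
\[
 \chi-\re(\zeta\chi')\in P\quad\text{for all $\zeta\in\bC$ with $|\zeta|=1$.}
\]
A \emph{Frobenius inequality} of order $k$ is a relation $\psi_0\preceq\psi_1\cdots\psi_k$, where the
$\psi_j$ are characters and $\psi_1,\dots,\psi_k\in P$. A \emph{Frobenius substitution} replaces a
factor $\psi_0$ of a monomial by $\psi_1\cdots\psi_k$, or does the reverse.

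More generally, a \emph{real Frobenius inequality} is a relation
\begin{equation}\label{eq:real}
 |d(\psi)|\le\prod_i|d(\chi_i)|^{t_i}\quad\text{for all }d\in D,
\end{equation}
where $\psi$ is a character, the $\chi_i$ are finitely many monomials, $t_i>0$, and $\sum_it_i=1$. Its
\emph{order} is $\sum_it_i\deg\chi_i$. On $W_P(\bR_+)$, it takes the form
$|\psi|\le\prod_j|\psi_j|^{s_j}$, where $\sum_js_j$ is the order.

Taking $d=\scal2$ shows that the order is always at least $1$. If $\scal{1/2}\in D$, the order is
exactly $1$. This is the case when $P$ is linear.

\subsection{Examples}
In $\Lambda_{\bR_+}$ we have $\psi_{a+b}\preceq\psi_a\psi_b$, because the difference is a positive
multiple of a monomial symmetric function. In the Schur model we have $\psi_n\preceq e^n$, because the
value of a character of a symmetric group is bounded by its dimension. In the model of $\bR[e]$ spanned
by the binomial coefficients $\binom en$, we have $e\preceq e^2$.

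For any $k\ge2$, the algebra $\bR_+[x,y,\delta]/(x^k=y+\delta)$ is a free model in which $x$ and $y$ are
characters and $y\preceq x^k$. Indeed,
\begin{align*}
 \Delta^+\delta&=\delta\tn1+1\tn\delta+\sum_{0<i<k}\binom ki x^i\tn x^{k-i},\\
 \Delta^\times\delta&=\delta\tn y+y\tn\delta+\delta\tn\delta .
\end{align*}
This is the archimedean version of the Witt vectors with two components. Note that $k$ need not be
prime.

\begin{lemma}\label{lem:top}
Let $f\in P$ have degree $k\ge1$. Then the component of $\Delta^+_{(k)}f$ in $L^{\tn k}$ is a sum of
tensor products of elements of $P_1$, and $\lead(f)$ lies in the $\bR_+$-algebra generated by $P_1$. In
particular, $P$ is linear if and only if it is graded by degree.
\end{lemma}
\begin{proof}
We first show that $\lead(g)\in P$ for every nonzero $g\in P$. Write
$\Delta^\times g=\sum_ig_i\tn h_i$, where $g_i,h_i\in P$ are nonzero. Then
\[
 \scal n\cdot g=\sum_i\scal n(h_i)\,g_i .
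\]
Both sides are polynomials in $n$, and the leading coefficient on the left is $\lead(g)$. Each
$\scal n(h_i)$ is nonnegative for $n\in\bN$, so it is zero or has positive leading coefficient. The
terms of highest degree on the right cannot cancel, by~(\ref{sub:models}). So $\lead(g)\in P$.

Now write $\Delta^+_{(k)}f=\sum_ig_{i1}\tn\cdots\tn g_{ik}$ with nonzero $g_{ij}\in P$. The tensors
$\lead(g_{i1})\tn\cdots\tn\lead(g_{ik})$ of largest total degree cannot cancel either. Since $\Delta^+$
preserves total degree, we have $\sum_j\deg g_{ij}\le k$ for all $i$. So the $i$-th term contributes to
$L^{\tn k}$ only if every $g_{ij}$ has degree $1$. Its contribution is then the tensor product of the
elements $\lead(g_{ij})\in P_1$. This proves the first statement. Multiplying the tensor factors
together gives $k!\lead(f)$, and the other statements follow.
\end{proof}

\section{The structure of free models}

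In this section, $P$ is a free model with basis $\mathcal B$. So $D$ contains the dual basis, and an
element $f\in A_\bC$ lies in $P$ if and only if $d(f)\in\bR_+$ for all $d\in D$. We write $\supp f$ for
the set of basis elements appearing in $f$.

\subsection{Cells}
For $b,b'\in\mathcal B$, write $b'\le b$ if $b'\in\supp(d\cdot b)$ for some $d\in D$. Since $D$ acts by
nonnegative matrices, this is a preorder. Its equivalence classes will be called \emph{cells}. Only
finitely many elements lie below a given $b$, since they all appear in $\Delta^\times b$.

A subset of $\mathcal B$ that is closed downward spans a $D$-stable subspace, and hence a subcoalgebra.
This subspace has a filtration whose subquotients are the $D$-modules $\bR^C$, for the cells $C$ in the
subset. We say that a monomial $\chi$ \emph{belongs} to $C$ if $\bC^C$ contains a nonzero vector on
which every $d\in D$ acts as the scalar $d(\chi)$.

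\begin{lemma}\label{lem:perron}
For each cell $C$, there is a monomial $\chi_C\in P$ with the following properties.
\begin{enumerate}
\item If $\chi$ belongs to $C$, then $\chi\preceq\chi_C$.
\item If $C'<C$ and no cell lies strictly between them, then $\chi_{C'}\preceq\chi_C$ or
$\chi_C\preceq\chi_{C'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M(d)$ be the matrix of $d$ on $\bR^C$. By adding elements of $D$, we find a $d_0$ such that all the
entries of $M(d_0)$ are positive. Its left and right Perron eigenvectors have positive entries and are
unique up to scaling. Since $D$ is commutative, they are eigenvectors of every $M(d)$. An eigenvector
with positive entries of a nonnegative matrix belongs to the spectral radius. So in both cases the
eigenvalue is the spectral radius $\alpha(d)$ of $M(d)$.

Every system of eigenvalues of $D$ on a subquotient of $A_\bC$ comes from a monomial. So we have
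$\alpha(d)=d(\chi_C)$ for some monomial $\chi_C$. It lies in $P$ because $\alpha\ge0$, and (1) follows.

For (2), the set $C'\cup C$ spans a subquotient on which $d$ acts by a nonnegative matrix
\[
 \begin{pmatrix}M'(d)&B(d)\\0&M(d)\end{pmatrix},
\]
where $B$ is not identically zero. Let $u$ be the left Perron vector for $C'$, with eigenvalues
$\alpha'(d)$, and let $v$ be the right Perron vector for $C$. Put $\nu(d)=uB(d)v\ge0$. Then
$\nu(dd')=\alpha'(d)\nu(d')+\nu(d)\alpha(d')$. Since $dd'=d'd$, we have
\[
 \nu(d)\big(\alpha(d')-\alpha'(d')\big)=\nu(d')\big(\alpha(d)-\alpha'(d)\big).
\]
Fix $d$ with $\nu(d)>0$. We see that $\alpha-\alpha'$ is a constant multiple of $\nu$, and so it does
not change sign on $D$.
\end{proof}

It remains to break the relation $\preceq$ into Frobenius inequalities. This is where we use addition.

\begin{lemma}\label{lem:factors}
If a monomial $\psi_1\cdots\psi_k$ lies in $P$, then each of the characters $\psi_j$ lies in $P$.
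\end{lemma}
\begin{proof}
By~(\ref{lem:top}), the tensor $\sum_\sigma\psi_{\sigma(1)}\tn\cdots\tn\psi_{\sigma(k)}$, summed over
all permutations, is a sum of tensor products of elements of $P$. Take $d\in D$, and put
$z_j=d(\psi_j)$. Applying $d^{n_1}\tn\cdots\tn d^{n_k}$ for all $n_j\in\bN$, we see that
$m_\lambda(z_1,\dots,z_k)\in\bR_+$ for every partition $\lambda$. In other words, the $z_j$ define a
big Witt vector of $\bR_+$.

By Edrei's theorem, in the form~\cite[7.5]{Bo}, the polynomial $\prod_j(1+z_jt)$ then equals
$\exp(\gamma t)\prod_i(1+\alpha_it)$ for some $\gamma,\alpha_i\ge0$. So $z_j\in\bR_+$. Since $d$ was
arbitrary, we have $\psi_j\in P$.
\end{proof}

\begin{lemma}\label{lem:primitive}
If $\chi'\preceq\chi$, then $\chi$ is obtained from $\chi'$ by Frobenius substitutions.
\end{lemma}
\begin{proof}
For a monomial $\eta\in P$, let $J(\eta)$ be the $\bC$-span of $\supp\eta$. The set $\supp\eta$ is
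closed downward, because $d\cdot\eta=d(\eta)\eta$. So $J(\eta)$ is a subcoalgebra. We claim that a
monomial $\eta'$ lies in $J(\eta)$ if and only if $\eta'\preceq\eta$. If $\eta'\preceq\eta$, this
follows by letting $d$ run over the dual basis. Conversely, if $\eta'\in J(\eta)$, there is a constant
$c$ such that $|d(\eta')|\le c\,d(\eta)$ for all $d\in D$. Replacing $d$ by its powers, we see that we
can take $c=1$.

Write $\chi'=\psi'_1\cdots\psi'_r$. If $r=0$, then $\eps^+(\chi)\ge1$, and so $\chi=1$. Assume
$r\ge1$. The element $\Delta^+_{(r)}\chi$ is a combination, with positive coefficients, of the tensors
$\chi_1\tn\cdots\tn\chi_r$ such that $\chi=\chi_1\cdots\chi_r$. By~(\ref{lem:factors}), every $\chi_j$
lies in $P$. Since $\chi'\in J(\chi)$ and $\Delta^+_{(r)}$ has a nonnegative matrix, we have
\[
 \Delta^+_{(r)}\chi'\in\sum_{\chi=\chi_1\cdots\chi_r}J(\chi_1)\tn\cdots\tn J(\chi_r).
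\]
The group-like element $\psi'_1\tn\cdots\tn\psi'_r$ occurs on the left. By~\eqref{eq:sum}, it lies in
one of the summands on the right. For that factorization we have $\psi'_j\preceq\chi_j$ for all $j$,
and these are Frobenius inequalities by~(\ref{lem:factors}).
\end{proof}

\begin{theorem}\label{thm:free}
Let $P$ be a free model, and let $b$ be a basis element.
\begin{enumerate}
\item The form $\lead(b)$ lies in the $\bR_+$-algebra generated by $P_1$.
\item Any two monomials occurring in $b$ are connected by a chain of Frobenius substitutions.
\item The model $P$ is nonlinear if and only if it satisfies a Frobenius inequality of order at least
$2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1): This is part of~(\ref{lem:top}).

(2): Let $C$ be the cell of $b$, and let $\chi$ occur in $b$. By~\eqref{eq:sum}, $\chi$ lies in the
span of the basis elements below $b$. Its image in the first step of the cell filtration that contains
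it shows that $\chi$ belongs to some cell $C'\le C$. So $\chi\preceq\chi_{C'}$. Choose a maximal chain
of cells from $C'$ to $C$. By~(\ref{lem:perron}), $\chi$ is connected to $\chi_C$ by a chain of
relations $\preceq$, taken in either direction. Now apply~(\ref{lem:primitive}).

(3): If all Frobenius inequalities have order $1$, then Frobenius substitutions preserve degree. By
(2), every basis element is homogeneous, and then $P$ is linear by (1). Conversely, if $P$ is linear,
then $\scal{1/2}\in D$, and so every Frobenius inequality has order $1$.
\end{proof}

This proves theorem~A.

\subsection{Remark: substitution and generation}
The theorem determines which terms can appear in a basis element. It does not say that $P$ is generated
by the differences $\psi_1\cdots\psi_k-\psi_0$, and in fact this is false for $\Lambda_\bN$, even if
composition is allowed. To see this, let $\Lambda_\bZ$ act on $\bR$ with every $\psi_n$ acting as the
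identity. The subsemiring $\{0,1,2\}\cup[3,\infty)$ is preserved by the maps $c\mapsto c^k-c$ and by
the $d_p$. But the fifth elementary symmetric function sends $7/2$ to $\binom{7/2}5<0$.

\section{Teichm\"uller elements and general models}

We now allow $P$ to be any model. It need not be flat or closed, and $D$ need not separate its
elements.

\subsection{Weights}
A \emph{weight} is a real-valued function $w$ on the characters that is invariant under complex
conjugation. We extend it to monomials by $w(\chi\chi')=w(\chi)+w(\chi')$. It defines an algebra
grading $A=\bigoplus_{m\in\bR}A^{(m)}$ by subcoalgebras, where the complexification of $A^{(m)}$ is the
sum of the $A_\chi$ with $w(\chi)=m$. We write $f^{(m)}$ for the components of $f$. For $c>0$, the
\emph{Teichm\"uller element} of weight $w$ is the algebra map
\[
 \tau_c\colon A\to\bR,\qquad \tau_c(f)=\sum_mc^m\eps^\times(f^{(m)}).
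\]
It acts on $A^{(m)}$ as multiplication by $c^m$. If $w$ is the degree, then $\tau_c=\scal c$.

We call $w$ \emph{admissible} if $w(\psi)=\sum_it_iw(\chi_i)$ for every real Frobenius
inequality~\eqref{eq:real}. If $w$ is admissible, then so is $-w$.

\begin{lemma}\label{lem:approx}
Let $w$ be an admissible weight, let $Y$ be a finite set of monomials, and let $\epsilon>0$. Then there
are $d\in D$ and an integer $N\ge1$ such that
\[
 \big|\log|d(\chi)|-Nw(\chi)\big|\le N\epsilon\quad\text{for all }\chi\in Y.
\]
\end{lemma}
\begin{proof}
We may assume that $Y$ consists of all monomials of degree at most $k$ in a nonempty finite set $X$ of
characters, where $k\ge1$. Let $D^\circ$ be the set of $d\in D$ that do not vanish on any element of
$Y$. It is closed under multiplication. For any $d\in D$, we have $d+\delta\eps^\times\in D^\circ$ for
all small $\delta>0$.

Fix $\psi\in X$. For $d\in D^\circ$, put
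$u(d)=(\log|d(\psi)|-\log|d(\chi)|)_{\chi\in Y}$. Let $U\subseteq\bR^Y$ be the closure of the set of
vectors $u(d)/N-v$, where $d\in D^\circ$, $N\ge1$ and $v\in\bR_+^Y$. Since $u(dd')=u(d)+u(d')$, it is a
convex cone.

We claim that $U$ contains $u_0=(w(\psi)-w(\chi))_{\chi\in Y}$. If not, some $t\in\bR^Y$ is
nonpositive on $U$ and positive on $u_0$. Its entries are nonnegative, and we may assume that their sum
is $1$. Then we have
\[
 |d(\psi)|\le\prod_{t_\chi>0}|d(\chi)|^{t_\chi}
\]
on $D^\circ$, and hence on $D$ by continuity. But $w(\psi)>\sum_\chi t_\chi w(\chi)$, which contradicts
admissibility.

Put $r=k|X|$ and choose $\eta>0$ with $r\eta<\epsilon$. By the claim, for each $\psi\in X$ there are
$d_\psi\in D^\circ$ and $N_0\ge1$ such that $u(d_\psi)/N_0\ge u_0-\eta$ in every coordinate. After
taking powers, we may use the same $N_0$ for all $\psi$. After rescaling the $d_\psi$, we have
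\[
 |d_\psi(\psi)|=\exp(N_0w(\psi)),\qquad |d_\psi(\chi)|\le\exp(N_0(w(\chi)+\eta))\quad(\chi\in Y).
\]

For $n\ge1$, let $d_n\in D$ be the $\oplus$-sum of $r$ terms, consisting of $k$ copies of
$\eps^++d_\psi^n$ for each $\psi\in X$. Expanding $\Delta^+_{(r)}\chi$ for $\chi\in Y$ gives a finite
sum
\[
 d_n(\chi)=\sum_ac_az_a^n,
\]
where $c_a>0$ and $z_a\ne0$ do not depend on $n$. Each $z_a$ is a product of at most $r$ numbers
$d_\psi(\chi_j)$, where the product of the $\chi_j$ is $\chi$. So
$|z_a|\le\exp(N_0(w(\chi)+r\eta))$. On the other hand, we can place each character $\psi$ dividing
$\chi$, with its multiplicity, in a separate term of type $\psi$, and use $\eps^+$ in the other terms.
This gives a $z_a$ of absolute value $\exp(N_0w(\chi))$.

There are arbitrarily large $n$ for which all the finitely many numbers $(z_a/|z_a|)^n$, for all
$\chi\in Y$, have real part at least $1/2$. Along these $n$, we have
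$|d_n(\chi)|^{1/n}\to\max_a|z_a|$. So we can take $d=d_n$ and $N=nN_0$ for a large such $n$.
\end{proof}

\begin{theorem}\label{thm:general}
For a model $P$ and a weight $w$, the following are equivalent:
\begin{enumerate}
\item $w$ is admissible;
\item $\tau_c\in W_P(\bR_+)$ for all $c>0$;
\item $f^{(m)}\in P$ for all $f\in P$ and $m\in\bR$.
\end{enumerate}
\end{theorem}
\begin{proof}
It is clear that (3) implies (2). To see that (2) implies (1), take $d=\tau_c$ in~\eqref{eq:real}, for
both $c>1$ and $c<1$.

(1)$\Rightarrow$(2): Let $f\in P$, and write $\Delta^\times f=\sum_ig_i\tn h_i$ with $g_i,h_i\in P$.
Let $V$ be a finite-dimensional subcoalgebra containing $f$ and all the $g_i$ and $h_i$. Let $Y$ be the
set of monomials in $V_\bC$. Given $\epsilon>0$, apply~(\ref{lem:approx}) to $w$ and $-w$, and take
powers to make the two integers $N$ equal. We obtain $d,d'\in D$ such that the absolute values of their
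eigenvalues on $V^{(m)}=V\cap A^{(m)}$ lie in the intervals
\[
 \exp(N[m-\epsilon,m+\epsilon])\quad\text{and}\quad\exp(N[-m-\epsilon,-m+\epsilon]),
\]
respectively.

Let $V_0\subseteq V$ be the subspace annihilated by all the functionals in $D$. It is $D$-stable. For
small $\epsilon$, the projections $V\to V^{(m)}$ are polynomials in $d$, and so they preserve $V_0$.
Therefore $\tau_c$ vanishes on $V_0$, and $\bar V=V/V_0$ is the direct sum of the images
$\bar V^{(m)}$. Choose finitely many $a_j\in D$ that separate the points of $\bar V$, and put
$a=\sum_ja_j$. Then $\|x\|=\sum_j|a_j(x)|$ is a norm on $\bar V$, and $\|x\|=a(x)$ for $x\in V\cap P$.
So for each $i$ and $n$, we have
\[
 \|d^n\cdot g_i\|\,\|d'^n\cdot h_i\|\le\sum_j(ad^n)(g_j)\,(ad'^n)(h_j)=a^2\big((dd')^n\cdot f\big).
\]
The eigenvalues of $dd'$ on $V$ have absolute value at most $\exp(2N\epsilon)$.

Suppose that $g_i$ has a nonzero component in $\bar V^{(m)}$ and that $h_i$ has one in
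$\bar V^{(m')}$. Taking $n$-th roots and letting $n\to\infty$, we obtain
$(m-\epsilon)+(-m'-\epsilon)\le2\epsilon$. Exchanging $d$ and $d'$ gives $|m-m'|\le4\epsilon$. Since
$\epsilon$ was arbitrary, we have $m=m'$.

So for each $i$, either $h_i\in V_0$, or the image of $g_i$ lies in a single $\bar V^{(m_i)}$. Hence
\[
 \tau_c(f)=\sum_i\tau_c(g_i)\eps^\times(h_i)
 =\sum_{h_i\notin V_0}c^{m_i}\eps^\times(g_i)\eps^\times(h_i)\ge0 .
\]

(2)$\Rightarrow$(3): Write $\Delta^\times_{(3)}f=\sum_iu_i\tn g_i\tn h_i$, where all the factors are
nonzero elements of $P$. Put $G_i(c)=\tau_c(g_i)$ and $H_i(c)=\tau_c(h_i)$. These are finite
combinations of real powers of $c$, and they are nonnegative for $c>0$. We have
\[
 \sum_m(cc')^mf^{(m)}=\sum_iG_i(c)H_i(c')\,u_i .
\]
Put $c'=1/c$, and apply a linear functional that is positive on all the $u_i$. The left side becomes
constant, and so each $G_i(c)H_i(1/c)$ is bounded on $(0,\infty)$. Discard the terms in which $G_i$ or
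$H_i$ is identically zero. In the others, boundedness at $\infty$ and at $0$ shows that every exponent
of $G_i$ equals every exponent of $H_i$. So $G_i$ and $H_i$ are multiples of a single power $c^{m_i}$.
Comparing coefficients gives
\begin{equation}\label{eq:component}
 f^{(m)}=\sum_{m_i=m}\eps^\times(g_i)\,\eps^\times(h_i)\,u_i ,
\end{equation}
which lies in $P$.
\end{proof}

\begin{corollary}\label{cor:linear}
For any model $P$, the following are equivalent:
\begin{enumerate}
\item $P$ is linear;
\item $\scal{1/2}\in W_P(\bR_+)$;
\item every real Frobenius inequality of $P$ has order $1$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have already seen that (1)$\Rightarrow$(2)$\Rightarrow$(3). Condition (3) says that the degree is an
admissible weight. Then $P$ is graded by degree, by~(\ref{thm:general}), and so it is linear,
by~(\ref{lem:top}).
\end{proof}

This completes the proof of theorem~B.

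\subsection{Remark: scalars}
If the functor represented by $P$ takes values in $\bR_+$-algebras, then $W_P(\bR_+)$ contains
$\scal{1/2}$, and so $P$ is linear. This is the analogue over $\bR_+$ of Carlson's theorem. The functors
represented by nonlinear models, such as $\Lambda_{\bR_+}$, take values only in $\bN$-algebras.

\subsection{The Frobenius flow}
For a finite multiset $\lambda$ of positive real numbers, let $m_\lambda$ be the monomial symmetric
function in $x_1,x_2,\dots$ with exponents $\lambda$. By the usual triangularity, these form a basis of
the polynomial ring $\bR[\psi_t\mid t>0]$, where $\psi_t=\sum_ix_i^t$. Let $\Lambda_\infty$ be their
$\bR_+$-span. The coproducts are given by the substitutions $f(x_i,y_j)$ and $f(x_iy_j)$, and so
$\Lambda_\infty$ is a free model.

The operators $\psi_t$ form a flow, in that $\psi_s\circ\psi_t=\psi_{st}$, and they satisfy the
Frobenius inequalities $\psi_{s+t}\preceq\psi_s\psi_t$. This model receives a canonical map from every
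model that has a positive admissible weight.

\begin{proposition}\label{pro:flow}
Let $w$ be a weight that is positive on all characters. Let $\varphi\colon A\to\bR[\psi_t\mid t>0]$ be
the algebra map sending $\ell\in L\cap A^{(m)}$ to $\eps^\times(\ell)\psi_m$. Then $\varphi$ respects
both coproducts, and $\varphi(P)\subseteq\Lambda_\infty$ if and only if $w$ is admissible.
\end{proposition}
\begin{proof}
Compatibility with the coproducts can be checked on $L$, where it is clear. We also have
\[
 \varphi(f)(x_1,\dots,x_n)=(\tau_{x_1}\oplus\cdots\oplus\tau_{x_n})(f),
\]
since both sides are algebra maps and they agree on $L$. If $w$ is admissible, then for $g\in P$, all
the coefficients of $\tau_x(g)$ are nonnegative, by~(\ref{thm:general})(3). Expanding $\Delta^+_{(n)}f$
then shows that $\varphi(f)$ has nonnegative coefficients for $f\in P$. Conversely, if
$\varphi(P)\subseteq\Lambda_\infty$, then the case $n=1$ gives~(\ref{thm:general})(2).
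\end{proof}

\begin{question}
Does every nonlinear flat model satisfy a Frobenius inequality of order at least $2$ with integral
exponents, as in theorem~A?
\end{question}

\section{Models over the natural numbers}

\subsection{Integral models}
A \emph{model over $\bN$} of $A$ is a subsemiring $P\subseteq A$ such that $P_\bZ=P-P$ satisfies
$\bR\tn_\bZ P_\bZ=A$, such that $P\cap(-P)=0$, and such that the coproducts and counits take values in
$P\tn P$ and $\bN$. It is a model of $\Lambda_\bZ$ if $P_\bZ=\Lambda_\bZ$.

The $\bR_+$-span of $P$ is a model in the sense of~(\ref{sub:models}). Indeed, a linear relation with
positive real coefficients between elements of $P_\bZ$ implies one with positive integer coefficients.
The Frobenius inequalities and admissible weights of $P$ are by definition those of this span. If $w$
is admissible, then $P$ itself is graded by $w$, because the tensor factors in~\eqref{eq:component} can
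be chosen in $P$.

\begin{proposition}\label{pro:local-global}
Let $P$ be a model over $\bN$, and let $p$ be a prime. Let $\chi,\chi'\in P_\bZ$ be monomials with
$\chi\equiv\chi'\bmod pP_\bZ$. Then $w(\chi)=w(\chi')$ for every admissible weight $w$. If $P$ is free,
then $\chi$ and $\chi'$ are connected by a chain of Frobenius substitutions.
\end{proposition}
\begin{proof}
The group $P_\bZ$ is graded by $w$. So if $w(\chi)\ne w(\chi')$, then the component $\chi/p$ of
$(\chi-\chi')/p$ lies in $P_\bZ$. But $\eps^\times(\chi/p)=1/p$ is not an integer.

If $P$ is free, then by~(\ref{thm:free}), $P_\bZ$ is graded by the classes of monomials under Frobenius
substitution. So the same argument applies.
\end{proof}

In particular, if the congruence relates monomials of different degrees, then the degree is not
admissible. So $P$ satisfies a real Frobenius inequality of order greater than $1$.

\begin{theorem}\label{thm:monomial}
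Let $P$ be a model of $\Lambda_\bZ$ over $\bN$, and let $w_0$ be the weight given by $w_0(\psi_n)=n$.
Then every admissible weight is a multiple of $w_0$, and the following are equivalent:
\begin{enumerate}
\item $w_0$ is admissible;
\item $P$ is graded for the usual grading of $\Lambda_\bZ$;
\item $P\subseteq\Lambda_\bN$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\psi_{pn}\equiv\psi_n^p\bmod p\Lambda_\bZ$. So by~(\ref{pro:local-global}), an admissible
weight satisfies $w(\psi_{pn})=p\,w(\psi_n)$ for all $p$ and $n$. This proves the first statement. The
equivalence of (1) and (2) follows from~(\ref{thm:general}) and~\eqref{eq:component}. For $w_0$, the map
$\varphi$ of~(\ref{pro:flow}) is the inclusion, and we have $\Lambda_\bZ\cap\Lambda_\infty=\Lambda_\bN$.
So (1) and (3) are equivalent.
\end{proof}

We now construct models for which these conditions fail.

\subsection{Characters in characteristic $p$}
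Let $B_p\subseteq\Lambda_\bZ$ be the set of characters of strict polynomial functors of finite length
over an algebraically closed field of characteristic $p$. Here the word \emph{character} has its
representation-theoretic meaning. The characters $\ell_\lambda$ of the simple functors are homogeneous
of weight $|\lambda|$. They form a basis of $B_p$ over $\bN$ and of $\Lambda_\bZ$ over $\bZ$.

As expected in question~3 of~\cite{Bo}, $B_p$ is a model of $\Lambda_\bZ$ as a composition algebra.
Indeed, tensor products and compositions of strict polynomial functors are strict polynomial. The
coproducts are represented by $F(U\oplus V)$ and $F(U\tn V)$, and these have composition series whose
factors are tensor products of simple functors of $U$ and of $V$.

A partition $\alpha$ is \emph{restricted} if $\alpha_j-\alpha_{j+1}<p$ for all $j$. Every partition has
a unique expansion $\lambda=\sum_ip^i\lambda^i$ with all the $\lambda^i$ restricted. Steinberg's tensor
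product theorem (\cite[II.3.17]{Jantzen} or \cite[app.~B]{Touze}) says that
\begin{equation}\label{eq:steinberg}
 \ell_{\alpha+p\beta}=\ell_\alpha\cdot(\ell_\beta\circ\psi_p)\quad\text{for $\alpha$ restricted.}
\end{equation}

\subsection{Counterexample: $\Lambda_\bN$ is not the largest flat model}
Put $t=\psi_p-e$, and let $y_i=t^{\circ i}$ for $i\ge0$. These elements are additive, and they satisfy
$\psi_p\circ y_i=y_i+y_{i+1}$. Let $P$ be the subsemiring of $\Lambda_\bZ$ generated by the elements
$f\circ y_i$ with $f\in B_p$. It contains $t=m_p-m_1$, and so it is not contained in $\Lambda_\bN$. We
claim that $P$ is a free model of $\Lambda_\bZ$ as a composition algebra.

\emph{Freeness.} For $\lambda=\sum_ip^i\lambda^i$ as above, put
$b_\lambda=\prod_i\ell_{\lambda^i}\circ y_i$. The component of highest weight in $y_i$ is $\psi_{p^i}$.
So by~\eqref{eq:steinberg}, the component of highest weight in $b_\lambda$ is $\ell_\lambda$. Hence the
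$b_\lambda$ form a $\bZ$-basis of $\Lambda_\bZ$.

The semiring $P$ is spanned over $\bN$ by the products $\prod_i\ell_{\mu^i}\circ y_i$, where the $\mu^i$
are arbitrary partitions. Suppose that $\mu^i=\alpha+p\beta$ with $\alpha$ restricted and $\beta\ne0$.
Then
\[
 \ell_{\mu^i}\circ y_i=(\ell_\alpha\circ y_i)\cdot\big(\ell_\beta\circ(y_i+y_{i+1})\big).
\]
Expanding the second factor by $\Delta^+$, we write the original product as a sum of products of the
same kind in which $\sum_i|\mu^i|$ is smaller by $(p-1)|\beta|$. By induction, $P$ is the $\bN$-span of
the $b_\lambda$.

\emph{Composition.} The elements $g$ such that $B_p\circ g\subseteq P$ form a semiring, because $B_p$ is
closed under the coproducts. This semiring contains the generators of $P$, because
$B_p\circ B_p\subseteq B_p$. So $P$ is stable under the operators in $B_p$.

The elements $g\in P$ such that $\psi_p\circ g\in g+P$ also form a semiring. It contains the generators,
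because expanding by $\Delta^+$ gives
\[
 \psi_p\circ f\circ y_i=f\circ(y_i+y_{i+1})\in f\circ y_i+P.
\]
So $P$ is stable under $t$. It is therefore stable under all the operators $f\circ y_i$, and we have
$P\circ P\subseteq P$. Also $e=y_0\in P$.

\emph{Coproducts.} We have $\Delta^\times t=t\tn t+t\tn e+e\tn t$. So $\Delta^\times y_i$ is a sum of
terms $y_j\tn y_k$, and both coproducts send $y_i$ into $P\tn P$. The coproducts commute with the action
of $\Lambda_\bZ$, and $P\tn P$ is stable under $B_p$ because $P$ is. So they send each $f\circ y_i$ into
$P\tn P$. Finally, the counits send $y_i$ to $0$ or $1$, and hence they send $f\circ y_i$ to $f(0)$ or
$f(1)$, which lie in $\bN$.

This proves the claim and completes the proof of theorem~C. The inhomogeneous Frobenius inequality
predicted by~(\ref{thm:monomial}) is $e\preceq\psi_p$.

\begin{question}
Does every graded free model of $\Lambda_\bZ$ over $\bN$ contain $\Sch$?
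\end{question}

\section{Witt vectors over number fields}

\subsection{The composition algebras $\Lambda_{\sO_K,E}$}
Let $K$ be a number field, and let $E$ be a set of maximal ideals of $\sO_K$. An action of
$\Lambda_{\sO_K,E}$ on a flat $\sO_K$-algebra is a commuting family of $\sO_K$-linear Frobenius lifts
$\psi_\gp$, for $\gp\in E$. See~\cite[\S1]{BoI}. After base change to $K$, it is the polynomial ring in
the composites of the $\psi_\gp$. If $q$ is the norm of $\gp$ and $a\in\gp^{-1}$, it contains the
element $a(e^q-\psi_\gp)$.

It acts on $\sO_K$ with every $\psi_\gp$ acting as the identity. So each of its elements $f$ acts by a
polynomial $f(c)\in K[c]$.

For a set $T$ of real embeddings of $K$, let $\sO_{K,T}$ be the semiring of elements of $\sO_K$ that are
nonnegative at $T$. The following is theorem~D. Its proof is the last step of the proof
of~(\ref{thm:general}), applied to the scalars.

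\begin{theorem}
If $K\ne\bQ$ and both $E$ and $T$ are nonempty, then $\Lambda_{\sO_K,E}$ has no model over $\sO_{K,T}$
as a co-$\sO_{K,T}$-algebra object. In particular, it has none as a composition algebra.
\end{theorem}
\begin{proof}
Regard $K$ as a subfield of $\bR$ by means of an element of $T$. Since $K\ne\bQ$ has a real place, it
has a unit of infinite order. Either its square or the inverse of its square is an element
$u\in\sO_{K,T}$ with $0<u<1$. The numbers $nu^j$ then show that $\sO_{K,T}$ is dense in $\bR_+$.

Suppose that $P$ is a model. Each $g\in P$ determines a polynomial $g(c)\in K[c]$ that maps $\sO_{K,T}$
into itself. By density, it is nonnegative on $\bR_+$. Let $f\in P$, and write
$\Delta^\times f=\sum_ig_i\tn h_i$ with $g_i,h_i\in P$. We obtain a polynomial identity
\[
 f(cc')=\sum_ig_i(c)h_i(c').
\]
Discard the terms that vanish identically, and put $c'=1/c$. Each $g_i(c)h_i(1/c)$ is nonnegative and
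at most $f(1)$ on $(0,\infty)$. As before, it follows that $g_i(c)=g_i(1)c^{m_i}$ for some $m_i\in\bN$.
Therefore
\[
 f(c)=\sum_ig_i(1)h_i(1)c^{m_i}\in\sO_K[c].
\]

Since the image of $P$ spans $\Lambda_{\sO_K,E}$ over $\sO_K$, every element of $\Lambda_{\sO_K,E}$ acts
by a polynomial in $\sO_K[c]$. But for $\gp\in E$ and $a\in\gp^{-1}\smallsetminus\sO_K$, the element
$a(e^q-\psi_\gp)$ acts by $a(c^q-c)$. This is a contradiction.
\end{proof}

\end{document}
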